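\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\pen}{\operatorname{pen}}

\title{\bf A Short Proof of Inapproximability Bounds for TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Karpinski, Lampis and Schmied proved that the metric Traveling
Salesman Problem is NP-hard to approximate within any factor below $123/122$,
and its asymmetric version within any factor below $75/74$. We give a short
proof of both statements from H\aa stad's theorem on linear equations. Wheel
amplifiers are replaced by an ordinary vertex expander, whose existence we prove
by a union bound. Equations are checked by the fact that a closed walk has even
degree at every vertex. The proof gives the slightly larger constants $241/239$
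and $71/70$.
\end{abstract}

\section{Introduction}

The \textbf{Traveling Salesman Problem (TSP)} asks for a shortest round trip
through the points of a finite metric space. In its asymmetric version (ATSP),
distances obey the triangle inequality but may depend on the direction. The TSP
can be approximated within a factor slightly below $3/2$ \cite{C76,KKO21}, and
the ATSP within a constant \cite{STV20}, which is now known to be less than $15$
\cite{V26}.

The known hardness thresholds are much closer to $1$, and their proofs are
laborious. Karpinski, Lampis and Schmied \cite{KLS15} obtained $123/122$ for the
TSP and $75/74$ for the ATSP. Their argument uses bi-wheel amplifiers, whose
analysis rests on that of Berman and Karpinski \cite{BK01}. It also uses two
different gadgets for equations in three variables, each verified case by case.
In this paper we reprove both bounds without these ingredients. Apart from
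H\aa stad's theorem \cite{H01}, we need only Euler tours and Stirling's formula.

We briefly review the other work on lower bounds. Papadimitriou and Yannakakis
\cite{PY93} showed that the TSP is MAX SNP-hard. Papadimitriou and Vempala
\cite{PV06} proved the thresholds $220/219$ for the TSP and $117/116$ for the
ATSP, and Lampis \cite{L14} raised the first to $185/184$ with a simpler proof.
After \cite{KLS15}, Chleb\'ik and Chleb\'ikov\'a \cite{CC22} reached $117/116$
for the TSP by means of weighted amplifiers. Nagda, Raghavan and Thakurta
\cite{NRT25} then reached $111/110$ with a gadget found and checked by computer.
Our symmetric constant $241/239$ lies between $123/122$ and $117/116$, so it is
not a record. For the ATSP we know of no earlier bound above $75/74$.

\textbf{Overview:} Each variable is represented by a system of \emph{wires} laid
out along an expander. Wherever two wires cross, a tour should follow exactly
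one of them, and any other behavior costs one extra unit. The wires for the
three variables of an equation end at a common vertex, and the parity of the
degree there checks the equation. We never need to know \emph{how} a tour
misbehaves. The places where it does so form a vertex separator of the expander,
and a small separator leaves almost all occurrences of the variable in
agreement. This argument is given once, in Sections~\ref{sec:amp} and
\ref{sec:wiring}. It then remains to implement a crossing in an undirected and
in a directed graph.

Several components are borrowed. Forced edges, the central vertex and the local
accounting of costs are as in \cite{L14,KLS15}. Our crossings are the gadgets of
\cite{KLS15} for equations in two variables, with forced edges of half the
weight. Our two parity vertices per equation are modeled on the vertices
$e^l_j,e^r_j$ of their symmetric gadget for three variables. Enforcing
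consistency with expanders goes back to \cite{PY91}, and the union bound in
Lemma~\ref{lem:expander} is the classical one of Pinsker \cite{P73} and
Bassalygo \cite{B81}. What we add is the wiring and its analysis by separators.

\section{Preliminaries}

We work with mixed multigraphs. A \emph{link} is an undirected edge or a
directed arc, and has a positive weight. Some links are \emph{forced}, and every
vertex will lie on a forced link. A \emph{tour} is a closed walk that traverses
each forced link at least once. Edges may be traversed either way, and arcs only
forwards. The cost of a tour is its total weight, counted with multiplicity, and
$\opt(G)$ is the least cost of a tour in $G$.

Forced links can be simulated by subdivision, as in \cite{L14,KLS15}.

\begin{lemma}\label{lem:forced}
Suppose $G$ has a tour, and let $K\ge 2$. Form $G^K$ by subdividing each forced
link into $K$ pieces of equal weight, of the same kind and direction as the
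link. The shortest-path distances of $G^K$ form an ATSP instance whose optimum
lies between $(1-2/K)\opt(G)$ and $\opt(G)$. If $G$ has no arcs, this is a TSP
instance.
\end{lemma}

\begin{proof}
The optimum is the least cost of a closed walk through all vertices of $G^K$.
Every tour of $G$ gives such a walk, which proves the upper bound.

Conversely, take such a walk. It traverses every piece of a forced arc. It
misses at most one piece of a forced edge, since it could not reach the vertices
between two missed pieces. Add a traversal in each direction of every missed
piece. This costs at most $2/K$ times the total forced weight, hence at most
$(2/K)\opt(G)$.

The number of forward traversals minus the number of backward traversals is the
same number $g$ for all pieces of one link. Each piece is therefore traversed at
least $|g|$ times, and at least twice if $g=0$. Replace these traversals by
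$|g|$ traversals of the whole link in the prevailing direction, or by one in
each direction if $g=0$. The cost does not increase. The traversals remain
connected and each vertex is entered as often as it is left, so by Euler's
theorem they form a tour of $G$.
\end{proof}

\section{Expanders as Amplifiers}\label{sec:amp}

In this section we construct the graph that keeps the occurrences of a variable
consistent. We call its vertices \emph{nodes}, to distinguish them from the
vertices visited by a tour.

\begin{lemma}\label{lem:expander}
For every sufficiently large multiple $n$ of $18$, there is a bipartite
multigraph $H$ with sides $L,R$ of size $n$, made of five perfect matchings
$M_0,\dots,M_4$, such that
\begin{itemize}
\item[(i)] $M_1\cup\dots\cup M_4$ is connected, and
\item[(ii)] every set $S$ of at most $7n/18$ nodes on one side has at least
$11|S|/7$ neighbors.
\end{itemize}
\end{lemma}

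\begin{proof}
Choose the matchings independently and uniformly at random. If (i) fails, some
component has $t$ nodes on each side, where $1\le t\le n/2$. This has
probability at most
$\sum_{1\le t\le n/2}\binom nt^{2}\binom nt^{-4}\le 1/(2n)$.

If (ii) fails for a set of size $t$, then all five matchings map it into one set
of size $u=\lfloor 11t/7\rfloor$. For a given side and a given $t$, this has
probability at most
\[
P(n,t)=\binom nt\binom nu\left(\binom ut\Big/\binom nt\right)^{5}.
\]
For fixed $t$ we have $P(n,t)=O(n^{u-4t})\to0$. By dominated convergence, it
suffices to bound $P(n,t)$, for $t\le 7n/18$, by a summable function of $t$
alone.

By convexity, $(1-x)^4\le 1-15x/8$ on $[0,1/2]$. Hence for every integer
$N>t+u$,
\[
\frac{P(N,t)}{P(N-1,t)}=\frac{(1-t/N)^4}{1-u/N}\le 1 .
\]
Since $n\ge 18t/7\ge t+u$, this and Stirling's formula give
\[
P(n,t)\le P(t+u,t)=\binom ut^{5}\binom{t+u}{t}^{-3}=\theta^{\,t/7+o(t)},
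\]
where
\[
\theta=\left(\frac{11^{11}}{7^7\,4^4}\right)^{5}
\left(\frac{7^7\,11^{11}}{18^{18}}\right)^{3}
=\frac{11^{88}}{7^{14}\,4^{20}\,18^{54}} .
\]
We have $\log_{10}\theta=91.642\ldots-91.657\ldots<0$, so the bound is summable.
\end{proof}

For the rest of the paper, let $\alpha=4/11$. The next lemma is the
amplification property that we need.

\begin{lemma}\label{lem:separator}
Label each node of $H$ with $0$ or $1$. Let $Z$ be a set of nodes such that any
two adjacent nodes outside $Z$ have the same label. Then one of the two labels
occurs at most $|Z|/\alpha$ times.
\end{lemma}

\begin{proof}
If no edge joins $X\subseteq L$ to $Y\subseteq R$, then
\begin{equation}\label{eq:gap}
n-|X|-|Y|\ \ge\ \tfrac47\min\{|X|,|Y|\}.
\end{equation}
To see this, assume by symmetry that $|X|\le|Y|$. If $|X|>7n/18$, then (ii)
applied to $7n/18$ nodes of $X$ gives $|Y|\le 7n/18<|X|$, a contradiction. So
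(ii) applies to $X$ itself and gives $n-|Y|\ge 11|X|/7$, which is
\eqref{eq:gap}.

Let $\ell_c$ and $r_c$ be the numbers of nodes labeled $c$ in $L\setminus Z$ and
$R\setminus Z$. Applying \eqref{eq:gap} twice, we get
\[
|Z|=(n-\ell_0-r_1)+(n-\ell_1-r_0)\ \ge\
\tfrac47\big(\min\{\ell_0,r_1\}+\min\{\ell_1,r_0\}\big).
\]
Let $f\le n$ be the number of occurrences of the rarer label. The sum of the two
minima is one of $\ell_0+r_0$, $\ell_1+r_1$, $\ell_0+\ell_1$ and $r_0+r_1$. Each
of these counts, outside $Z$, a whole label class or a whole side, and so is at
least $f-|Z|$. Thus $|Z|\ge\frac47(f-|Z|)$, that is, $f\le\frac{11}4|Z|$.
\end{proof}

\section{Wiring Problem}\label{sec:wiring}

We now describe the structure shared by the two reductions. We start from
H\aa stad's theorem, in the form with a fixed number of occurrences given in
\cite[Theorem~2]{CC03}.

\begin{theorem}[H\aa stad \cite{H01}]\label{thm:hastad}
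For every $\eps\in(0,1/4)$ and every sufficiently large integer $n$, the
following problem is NP-hard. Given $m$ equations $x\oplus y\oplus z=b$ in which
every variable occurs exactly $n$ times, decide whether some assignment violates
at most $\eps m$ equations or every assignment violates at least $(1/2-\eps)m$.
\end{theorem}

Fix such a system, with $n$ as in Lemma~\ref{lem:expander}. It has $3m/n$
variables. Its \emph{wiring} is built as follows.

There is a \emph{hub} $s$. Each equation $e$, with right-hand side $b_e$, has
two \emph{parity vertices} $p_e$ and $q_e$. Each of them is joined to $s$ by
$2-b_e$ forced \emph{hub links} of weight $\alpha$. Let $h\le 4\alpha m$ be the
total weight of all hub links.

Each variable $x$ has its own copy of $H$, and each node of this copy has two
\emph{crossings}. Two kinds of wires run through the crossings.
\begin{itemize}
\item The \emph{false wire} of $x$ is a cycle that follows an Euler tour of the
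connected $4$-regular graph $M_1\cup\dots\cup M_4$. It visits every node twice,
and passes through a different crossing of the node each time.
\item The $n$ edges of $M_0$ are assigned bijectively to the $n$ occurrences of
$x$. If $vw\in M_0$ is assigned to an occurrence in $e$, we lay a \emph{true
wire} from $p_e$ through the two crossings of $v$ and then the two crossings of
$w$ to $q_e$:
\[
p_e\;-\;\underbrace{\times\;-\;\times}_{v}\;-\;
\underbrace{\times\;-\;\times}_{w}\;-\;q_e .
\]
\end{itemize}
Thus each crossing lies on one true wire and one false wire. The crossings cut
the wires into \emph{segments}, four of which meet at each crossing. The first
and last segments of a true wire are called \emph{terminal}. Each node has one
terminal segment and each parity vertex has three. Every edge of $H$ corresponds
to a segment between crossings of its two ends. In total there are $12m$
crossings and $6m$ terminal segments.

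Let $J$ be a set of segments. A crossing is \emph{honest} if $J$ contains its
two segments on one wire and neither of its two segments on the other. A parity
vertex of $e$ is \emph{honest} if the number of its terminal segments in $J$ is
congruent to $b_e$ modulo $2$. The \emph{penalty} of $J$ is
\[
\pen(J)=\#\{\text{dishonest crossings}\}
+\alpha\cdot\#\{\text{dishonest parity vertices}\}.
\]

For an assignment $\phi$, let $J_\phi$ consist of the true wires of the
variables set to $1$ and the false wires of the variables set to $0$. Then all
crossings are honest, and the dishonest parity vertices are exactly those of the
violated equations. So $\pen(J_\phi)=2\alpha k$ if $\phi$ violates $k$
equations. No other set of segments can beat the best assignment:

\begin{lemma}\label{lem:decode}
For every set $J$ of segments, some assignment violates at most
$\pen(J)/(2\alpha)$ equations.
\end{lemma}

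\begin{proof}
Give the value $1$ to the segments of true wires that are in $J$ and to the
segments of false wires that are not in $J$. Give the value $0$ to all others.
The four segments at an honest crossing then have the same value.

For a variable $x$, label each node with the value of its terminal segment, and
let $Z_x$ be the set of nodes that have a dishonest crossing. The two crossings
of a node share a segment. Hence, for a node outside $Z_x$, all segments at its
crossings carry its label. In particular, adjacent nodes outside $Z_x$ have the
same label. By Lemma~\ref{lem:separator}, we can give $x$ a value with which at
most $|Z_x|/\alpha$ of its terminal segments disagree.

Suppose the resulting assignment violates $k$ equations. Each of their $2k$
parity vertices is dishonest or has a terminal segment that disagrees with its
variable. Therefore
\[
2k\ \le\ \#\{\text{dishonest parity vertices}\}+\sum_x|Z_x|/\alpha\ \le\
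\pen(J)/\alpha .\qedhere
\]
\end{proof}

\section{TSP}\label{sec:tsp}

In this section we prove the symmetric bound.

\begin{theorem}\label{thm:tsp}
For every constant $\rho<241/239$, approximating the TSP within ratio $\rho$ is
NP-hard. In particular, this holds for every $\rho<123/122$.
\end{theorem}

We turn the wiring into a graph in which a tour pays a fixed base cost, plus at
least the penalty of the set of segments that it uses an odd number of times.

\subsection{Construction}

The undirected graph $G_S$ is obtained from the wiring as follows.
\begin{itemize}
\item Every hub link is a forced edge, and every segment is an unforced edge of
weight $1$.
\item A crossing consists of two vertices joined by two parallel forced edges of
weight $1$. The true wire passes through one vertex and the false wire through
the other.
\item Instead of ending at its parity vertex, each terminal segment ends at a
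new vertex. This vertex is joined to the parity vertex by a forced edge of
weight $1/2$, called a \emph{stub}.
\end{itemize}
The base cost is $3$ for each crossing, $1$ for each stub, and the weight of the
hub links. It totals $C_S=42m+h$.

\subsection{Tour from Assignment}

\begin{lemma}\label{lem:tsp1}
If an assignment $\phi$ violates $k$ equations, then
$\opt(G_S)\le C_S+2\alpha k+27m/n$.
\end{lemma}

\begin{proof}
Take once each segment of $J_\phi$, each forced edge of a crossing, and each hub
link. Take a stub once if its terminal segment is in $J_\phi$, and twice
otherwise. At each of the $2k$ dishonest parity vertices, take one hub link a
second time. Every vertex other than $s$ now has even degree, and hence so does
$s$.

Split the weight of each chosen segment equally between its two ends, each of
which is a crossing or a stub. Then every crossing costs $3$ and every stub
costs $1$, so the total is $C_S+2\alpha k$.

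The only components not containing $s$ are the false wires in $J_\phi$, each
together with its crossings. Attach each of them by a closed walk that leaves
$s$, follows one true wire of the same variable, and returns to $s$. Such a walk
costs $6+2\alpha<9$, and at most $3m/n$ of them are needed. Euler's theorem now
gives a tour.
\end{proof}

\subsection{Assignment from Tour}

\begin{lemma}\label{lem:tsp2}
If $G_S$ has a tour of cost $C_S+\Delta$, then some assignment violates at most
$\Delta/(2\alpha)$ equations.
\end{lemma}

\begin{proof}
Start the tour at $s$, and let $J$ be the set of segments that it traverses an
odd number of times. By Lemma~\ref{lem:decode}, it suffices to show that the
tour costs at least $C_S+\pen(J)$.

Charge all traversals of a forced edge to its crossing, stub or parity vertex.
For each segment in $J$, charge $1/2$ to each of its ends. Finally, if a
crossing has no segment in $J$, then the segment by which the tour first enters
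it is traversed at least twice, and we charge $2$ to the crossing for this
segment. No segment is the first entry of both of its ends, so the charges add
up to at most the cost of the tour. We bound them from below, using that the
tour has even degree at every vertex.

\emph{Crossings.} Suppose the two vertices of a crossing meet $d$ and $d'$
segments of $J$, and its forced edges are traversed $r\ge2$ times in total. Then
$d\equiv d'\equiv r\pmod 2$. An honest crossing has $\{d,d'\}=\{0,2\}$ and is
charged at least $3$. At a dishonest crossing $d=d'$. If $d=1$, then $r\ge3$ and
the segments contribute $1$. If $d=0$ or $d=2$, the segments contribute $2$. So
a dishonest crossing is charged at least $4$.

\emph{Stubs.} A stub is traversed an odd number of times exactly when its
terminal segment is in $J$. In that case it is charged at least $1/2+1/2$.
Otherwise it is traversed at least twice, and again is charged at least $1$.

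\emph{Parity vertices.} The hub links at a parity vertex of $e$ are traversed at
least $2-b_e$ times in total. This total has the same parity as the number of
terminal segments of the vertex in $J$. So it is at least $3-b_e$ if the vertex
is dishonest, which costs an extra $\alpha$.

Summing these bounds gives $C_S+\pen(J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tsp}]
Fix a small $\eps>0$, and constants $K,n\ge1/\eps$ with $n$ admissible in both
Lemma~\ref{lem:expander} and Theorem~\ref{thm:hastad}. Then $H$ is a fixed
graph, so $G_S^K$ can be built in deterministic polynomial time.

We apply Lemmas~\ref{lem:forced}, \ref{lem:tsp1} and \ref{lem:tsp2}. In the
first case of Theorem~\ref{thm:hastad}, the TSP instance has optimum at most
$C_S+28\eps m$. In the second case, its optimum is at least
$(1-2\eps)(C_S+(\alpha-\eps)m)$. Since $C_S\le cm$ for $c=42+4\alpha=478/11$,
the ratio of these bounds is, for small $\eps$, at least
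\[
(1-2\eps)\,\frac{c+\alpha-\eps}{c+28\eps}.
\]
As $\eps\to0$, this tends to $1+\alpha/c=482/478=241/239$.
\end{proof}

\section{ATSP}

The same wiring yields the asymmetric bound.

\begin{theorem}\label{thm:atsp}
For every constant $\rho<71/70$, approximating the ATSP within ratio $\rho$ is
NP-hard. In particular, this holds for every $\rho<75/74$.
\end{theorem}

\subsection{Construction}

Direct each false wire around its cycle. For each equation $e$, direct the true
wires of its first two variables from $p_e$ to $q_e$, and that of the third from
$q_e$ to $p_e$. The mixed graph $G_A$ has no stubs, and is obtained as follows.
\begin{itemize}
\item Every segment is an unforced arc. It has weight $1/2$ if it is terminal,
and weight $1$ otherwise.
\item A crossing consists of two vertices $a,a'$ joined by one forced edge of
weight $1$. The true wire enters at $a$ and leaves from $a'$. The false wire
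enters at $a'$ and leaves from $a$.
\item At every parity vertex, one hub link is a forced edge. If $b_e=0$, the
second hub links of $p_e$ and $q_e$ are the forced arcs $s\to p_e$ and
$q_e\to s$.
\end{itemize}
Throughout this section, each traversal of a segment is paid for by charging
$1/2$ to every crossing that the segment touches. The base cost is $2$ for each
crossing plus the weight of the hub links, in total $C_A=24m+h$.

\subsection{Tour from Assignment}

\begin{lemma}\label{lem:atsp1}
If an assignment $\phi$ violates $k$ equations, then
$\opt(G_A)\le C_A+2\alpha k+27m/n$.
\end{lemma}

\begin{proof}
Follow each wire of $J_\phi$ once, including the forced edges of its crossings,
and take each hub arc once. Every crossing then costs $2$. If the variables of
$e$ have the values $x,y,z$, the net flow into $q_e$ and the net flow out of
$p_e$ both equal
\[
x+y-z-(1-b_e)\in\{-2,\dots,2\}.
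\]
This number is $\pm1$ if $e$ is satisfied, and then one traversal of the hub
edge balances each of the two vertices. Otherwise it is $0$ or $\pm2$, and two
traversals do so. Now every vertex other than $s$ is balanced, and hence so is
$s$. The cost is $C_A+2\alpha k$.

Attach each false wire of $J_\phi$ to $s$ as in Lemma~\ref{lem:tsp1}, by a
closed walk along a true wire and two hub edges. Each such walk costs
$8+2\alpha<9$.
\end{proof}

\subsection{Assignment from Tour}

\begin{lemma}\label{lem:atsp2}
If $G_A$ has a tour of cost $C_A+\Delta$, then some assignment violates at most
$\Delta/(2\alpha)$ equations.
\end{lemma}

\begin{proof}
Again let $J$ be the set of segments traversed an odd number of times. Suppose
the tour enters a crossing $i\ge1$ times and traverses its forced edge $r\ge1$
times. It also leaves $i$ times, so the crossing costs $i+r\ge2$. If $i=r=1$,
the only visit starts at one vertex of the crossing and ends at the other. It
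thus uses the two segments of one wire, and the crossing is honest. Hence a
dishonest crossing costs at least $3$.

As in Lemma~\ref{lem:tsp2}, even degree forces an extra traversal of a hub link
at each dishonest parity vertex. So the tour costs at least $C_A+\pen(J)$, and
Lemma~\ref{lem:decode} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atsp}]
Repeat the proof of Theorem~\ref{thm:tsp} with $G_A$, using
Lemmas~\ref{lem:atsp1} and \ref{lem:atsp2}. Now $c=24+4\alpha=280/11$, and the
ratio tends to $1+\alpha/c=284/280=71/70$.
\end{proof}

\section{Concluding Remarks}

We derived both bounds of \cite{KLS15} from a single wiring, with one union
bound and one rounding argument. The expander affects the constants only through
$\alpha$, and the thresholds are $1+\alpha/(42+4\alpha)$ and
$1+\alpha/(24+4\alpha)$. For the sake of brevity, Lemma~\ref{lem:decode} treats
a node with one dishonest crossing as if it behaved arbitrarily, although parity
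restricts what it can do. It would be interesting to know whether a short
argument can use this restriction to pass $111/110$ in the symmetric case.

\begin{thebibliography}{KKO21}
\small

\bibitem[B81]{B81} L.~A. Bassalygo. Asymptotically optimal switching circuits.
\emph{Problems of Information Transmission} 17(3), 1981.

\bibitem[BK01]{BK01} P. Berman and M. Karpinski. Efficient amplifiers and
bounded degree optimization. ECCC TR01-053, 2001.

\bibitem[C76]{C76} N. Christofides. Worst-case analysis of a new heuristic for
the travelling salesman problem. Technical report, Carnegie Mellon University,
1976.

\bibitem[CC03]{CC03} M. Chleb\'ik and J. Chleb\'ikov\'a. Approximation hardness
for small occurrence instances of NP-hard problems. \emph{Proc. CIAC}, 152--164,
2003.

\bibitem[CC22]{CC22} M. Chleb\'ik and J. Chleb\'ikov\'a. Weighted amplifiers and
inapproximability results for Travelling Salesman problem. \emph{J. Comb.
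Optim.} 43, 2022.

\bibitem[H01]{H01} J. H\aa stad. Some optimal inapproximability results.
\emph{J. ACM} 48(4):798--859, 2001.

\bibitem[KKO21]{KKO21} A.~R. Karlin, N. Klein and S. Oveis Gharan. A (slightly)
improved approximation algorithm for metric TSP. \emph{Proc. STOC}, 2021.

\bibitem[KLS15]{KLS15} M. Karpinski, M. Lampis and R. Schmied. New
inapproximability bounds for TSP. \emph{J. Comput. Syst. Sci.} 81(8), 2015.
arXiv:1303.6437.

\bibitem[L14]{L14} M. Lampis. Improved inapproximability for TSP. \emph{Theory
of Computing} 10(9):217--236, 2014.

\bibitem[NRT25]{NRT25} A. Nagda, P. Raghavan and A. Thakurta. Reinforced
generation of combinatorial structures: hardness of approximation.
arXiv:2509.18057.

\bibitem[P73]{P73} M.~S. Pinsker. On the complexity of a concentrator.
\emph{Proc. 7th International Teletraffic Congress}, 1973.

\bibitem[PV06]{PV06} C.~H. Papadimitriou and S. Vempala. On the approximability
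of the traveling salesman problem. \emph{Combinatorica} 26(1):101--120, 2006.

\bibitem[PY91]{PY91} C.~H. Papadimitriou and M. Yannakakis. Optimization,
approximation, and complexity classes. \emph{J. Comput. Syst. Sci.}
43(3):425--440, 1991.

\bibitem[PY93]{PY93} C.~H. Papadimitriou and M. Yannakakis. The traveling
salesman problem with distances one and two. \emph{Math. Oper. Res.}
18(1):1--11, 1993.

\bibitem[STV20]{STV20} O. Svensson, J. Tarnawski and L.~A. V\'egh. A
constant-factor approximation algorithm for the asymmetric traveling salesman
problem. \emph{J. ACM} 67(6), 2020.

\bibitem[V26]{V26} J. Vygen. Better approximation guarantee for Asymmetric TSP.
arXiv:2603.14334.

\end{thebibliography}

\end{document}
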